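\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{enumitem}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\un}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ung}{\underline{g}}
\newcommand{\unh}{\underline{h}}
\newcommand{\unk}{\underline{k}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Cobp}{\mathcal{C}ob^{p}_{3}}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\halo}[1]{\overset{\circ}{#1}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
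\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\title{A short construction of the internal Reshetikhin--Turaev TQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lallouche proved that a ribbon category with a coend and an admissible element yields a
3-dimensional TQFT with anomaly, valued in its transparent objects. We give a short proof of
this theorem. Transparency, which is the last step of the original argument, follows directly
from the axioms. Once it is known, one lemma removes all the choices made in evaluating a
surgery diagram, and no handle slide has to be checked. We also show that the admissible
elements are exactly the normalized integrals with invertible Gauss sums.
\end{abstract}

\maketitle

\section{Introduction and overview}

Reshetikhin and Turaev \cite{RT} obtained invariants of closed 3-manifolds by coloring surgery
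links, and Turaev \cite{Tur} showed that each modular category gives a whole topological
quantum field theory (TQFT) in the sense of Atiyah \cite{Ati}, up to an anomaly. For a
premodular category, the obstruction to modularity lies in the \emph{transparent} objects, and
Brugui\`eres \cite{Bru} determined when it can be removed.

Without semisimplicity, the color of a surgery link becomes a morphism $\alpha\colon\un\to C$,
where $C$ is the coend of the category. Lyubashenko \cite{Lyu} takes for $\alpha$ an integral,
and Virelizier \cite{Vir} a more general Kirby element. The TQFTs extending Lyubashenko's
invariant are defined on connected surfaces \cite{KL}, or obey a weakened gluing law
\cite{Ker}, or require admissible decorations \cite{DGGPR}; see \cite{DR} for a recent
comparison of the first and the last. Lallouche \cite[Theorem 4.2]{Lal} keeps all cobordisms
and changes the target instead: an \emph{admissible} $\alpha$ gives an \emph{internal} TQFT,
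with values in transparent objects. We know of no other proof in this generality.

The proof in \cite{Lal} checks three moves on opentangles, then five moves on cobordism
tangles, one of which is a handle slide with three cases. Transparency is deduced from handle
sliding at the very end. The purpose of this article is to show that most of this work
disappears if the order is reversed. We use three observations.
\begin{enumerate}
\item By naturality, $\alpha$ behaves as an integral inside every morphism
$C^{\otimes n}\to\un$. For the Hopf pairing, this says that encircling by $\alpha$ is a
projector $\Pi$ with transparent image.
\item For the two twist forms, the same identity is the Fenn--Rourke move. This replaces all
handle slides. It also shows that transparent objects have trivial twist.
\item To evaluate a surgery diagram, one drags parts of it to the border of the picture along
auxiliary bands. Since $\Pi\alpha=\alpha$, all these bands can be colored by images of $\Pi$,
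so their position does not matter. This replaces the five moves called $BA$, $ESC$, $ROT$,
$COUPON$ and $TWIST$ in \cite{Lal}.
\end{enumerate}

No result of \cite{Lal} is used. We rely on three classical results, on which \cite{Lal} also
relies: the graphical calculus of ribbon categories, the Hopf structure of the coend, and the
surgery theorem for closed 3-manifolds with ribbon graphs. Several ideas are borrowed. The
formula for the TQFT, the operation $\square$, the use of connected sums and the final
unitalization are Lallouche's. The evaluation of links through the coend, with the antipode
reversing orientations, comes from \cite{Lyu,Vir}. The tangle describing a gluing is Turaev's
\cite{Tur}, and checking the Fenn--Rourke move rather than handle slides is the method of
\cite{RT,Tur}. That encircling projects on transparent objects is well known for premodular
categories \cite{Bru,Mug}; a related natural transformation appears in Kerler's passage from
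connected to disconnected surfaces \cite{Ker}.

Sections 2 and 3 fix the algebraic and topological language. Section 4 states and proves the
theorem. Section 5, which the proof does not need, identifies the admissible elements.

\section{Categorical preliminaries}

\subsection{Ribbon categories}
Throughout, $\C$ is a strict ribbon category with braiding $\tau$, twist $\theta$, and duality
$\ev_X\colon X^*\otimes X\to\un$, $\coev_X\colon\un\to X\otimes X^*$. We suppress the
canonical isomorphisms $X^{**}\cong X$ and $(Y\otimes X)^*\cong X^*\otimes Y^*$.
\emph{Scalars} are elements of the commutative monoid $\mathrm{End}_\C(\un)$; no linearity is
required. We assume that idempotents split: each idempotent $e$ is written $e=qp$ with
$pq=\id_{\im e}$.

A $\C$-colored ribbon graph $\Gamma$ in $\mathbb R^2\times[0,1]$, read from bottom to top,
defines a morphism $F(\Gamma)$. The assignment $F$ is invariant under isotopy and compatible
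with composition and tensor product \cite[Theorem I.2.5]{Tur}.

An object $A$ is \emph{transparent} if $\tau_{Y,A}\tau_{A,Y}=\id$ for all $Y$. Thus $F$ does
not detect a crossing change involving a strand colored by $A$. Transparent objects are stable
under tensor products, duals and retracts. They form a symmetric full subcategory $\T$.

\subsection{Coend of a ribbon category}
We assume that $\C$ has a coend $(C,\iota_X\colon X^*\otimes X\to C)$, and we write $\iota$
for any tensor product of morphisms $\iota_X$. Every family of morphisms
$X_1^*\otimes X_1\otimes\dots\otimes X_n^*\otimes X_n\to B$ which is dinatural in each $X_i$
equals $\phi\iota$ for a unique $\phi\colon C^{\otimes n}\to B$. The same holds with fixed
extra tensor factors in the source. Put
$\delta_X=(\id_X\otimes\iota_X)(\coev_X\otimes\id_X)\colon X\to X\otimes C$; it is natural in
$X$. The formulas
\begin{gather*}
m(\iota_X\otimes\iota_Y)=\iota_{Y\otimes X}(\id_{X^*}\otimes\tau_{X,Y^*\otimes Y}),\qquad
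u=\iota_\un,\qquad \varepsilon\iota_X=\ev_X,\\
\Delta\iota_X=(\iota_X\otimes\id_C)(\id_{X^*}\otimes\delta_X),\qquad
S\iota_X=\iota_{X^*}(\theta_X\otimes\id_{X^*})\tau_{X^*,X}
\end{gather*}
make $C$ a Hopf algebra in $\C$ with invertible antipode \cite{LyuHopf}. It carries forms
$\theta_\pm\colon C\to\un$ and a Hopf pairing $\omega\colon C\otimes C\to\un$
(see \cite{Lyu,Vir}), given by
\begin{gather*}
\theta_\pm\iota_X=\ev_X(\id\otimes\theta_X^{\pm1}),\\
\omega(\iota_X\otimes\iota_Y)=(\ev_X\otimes\ev_Y)(\id\otimes\tau_{Y^*,X}\tau_{X,Y^*}\otimes\id).
\end{gather*}

For $f\colon C\otimes C\to\un$, let
$f_X=(\id_X\otimes f)(\delta_X\otimes\id_C)\colon X\otimes C\to X$, which is natural in $X$.
Bending the leg $X^*$ upwards in the definitions gives
\begin{align}
\omega_X(\id_X\otimes\iota_Y)&=(\id_X\otimes\ev_Y)(\tau_{Y^*,X}\tau_{X,Y^*}\otimes\id_Y),
\label{ring0}\\
(\theta_\pm m)_X(\id_X\otimes\iota_Y)&=(\ev_Y\otimes\id_X)
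(\id_{Y^*}\otimes\theta^{\pm1}_{Y\otimes X})\,\tau_{X,Y^*\otimes Y}.\label{ring1}
\end{align}
By \eqref{ring0}, an object $X$ is transparent if and only if
$\omega_X=\id_X\otimes\varepsilon$. Moreover
\begin{equation}\label{action}
\omega_X(\omega_X\otimes\id_C)=\omega_X(\id_X\otimes m).
\end{equation}
This is one of the axioms of a Hopf pairing. Composed with
$\id_X\otimes\iota_Y\otimes\iota_Z$, it is the isotopy between clasping two arcs one after the
other and clasping them together.

\subsection{TQFT with anomaly}
Let $\Cobp$ be the symmetric monoidal category of compact oriented 3-cobordisms between closed
parametrized surfaces. The components of a surface are ordered, and their genera form its
\emph{multigenus} $\ung=(g_1,\dots,g_r)$. We put $|\ung|=\sum g_i$.

A (strict) \emph{braided monoidal functor with anomaly} $(\W,\gamma)\colon\Cobp\to\C$ sends
surfaces to objects, with $\W(\emptyset)=\un$ and
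$\W(\Sigma\sqcup\Sigma')=\W(\Sigma)\otimes\W(\Sigma')$, cobordisms to morphisms, and
composable pairs $(M',M)$ to invertible scalars $\gamma_{M',M}$, subject to
\begin{gather}
\W(M'M)=\gamma_{M',M}\W(M')\W(M),\qquad
\gamma_{M''M',M}\,\gamma_{M'',M'}=\gamma_{M'',M'M}\,\gamma_{M',M},\label{ax1}\\
\W(M\sqcup N)=\W(M)\otimes\W(N),\qquad
\gamma_{M'\sqcup N',M\sqcup N}=\gamma_{M',M}\,\gamma_{N',N},\label{ax2}\\
\W(\tau_{\Sigma,\Sigma'})=\big(\W(\id_{\Sigma'})\otimes\W(\id_\Sigma)\big)\,
\tau_{\W(\Sigma),\W(\Sigma')}.\label{ax3}
\end{gather}
Put $e_\Sigma=\gamma_{\id_\Sigma,\id_\Sigma}\W(\id_\Sigma)$. We call $(\W,\gamma)$ a
\emph{TQFT with anomaly} if it takes values in a symmetric category and every $e_\Sigma$ is an
identity.

\section{Topological preliminaries}

\subsection{Cobordism tangles}
A \emph{cobordism tangle} $T$ of type $(\ung,\unh)$ is an oriented ribbon tangle consisting of
$|\ung|$ \emph{entrance arcs}, $|\unh|$ \emph{exit arcs} and a \emph{surgery link} $L$. The
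$k$th entrance (resp.\ exit) arc joins the bottom (resp.\ top) endpoints number $2k-1$ and
$2k$. It is oriented so that these endpoints read $X^*\otimes X$ when its color is $X$. The
arcs are divided into consecutive \emph{groups} of sizes $g_i$ and $h_j$.

Closing each group with one coupon gives a closed ribbon graph $\Gr(T)=G\cup L$, where $G$ has
numbered entrance and exit coupons. We write $b_+(T)$ and $b_-(T)$ for the numbers of positive
and negative eigenvalues of the linking matrix of $L$.

\subsection{Opentangles and tethers}
An \emph{opentangle} $O$ of $T$ is obtained by pulling one small cup from each surgery circle
and each exit arc down to the bottom plane, to the right of the entrance arcs, and erasing
these cups. The new pairs of endpoints may come in any order, and each reads $X^*\otimes X$.

We record the choices leading from $\Gr(T)$ to $O$ as follows. Replace each small cup, before
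it is pulled, by a coupon with two top legs, called a \emph{mark}. Join the free base of each
entrance coupon and each mark to the bottom plane, and that of each exit coupon to the top
plane, by disjoint bands, called \emph{tethers}. The feet of the entrance tethers come first,
and the feet of the entrance and exit tethers respect the numbering. Dragging all coupons to
the border along their tethers and erasing them gives an opentangle. Every opentangle of every
tangle with graph $\Gr(T)$ arises in this way. Without the marks, the same procedure gives
these tangles themselves.

\begin{lemma}\label{tethers}
Two systems of marks and tethers on isotopic graphs are related by isotopies, crossing changes
involving a tether, full twists of a tether, and braidings of the feet of two adjacent marks.
Without marks, the first three operations suffice.
\end{lemma}

\begin{proof}
Marks slide along their components, so we may assume that the graphs, the marks and the feet
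agree. As $\mathbb R^2\times[0,1]$ is simply connected, the cores of corresponding tethers are
homotopic relative to their ends. We may take the coupons small, so that a generic homotopy
misses them and is an isotopy apart from finitely many crossing changes. Two oriented bands
with the same core and the same ends differ by full twists.
\end{proof}

\subsection{Rings and two operations on cobordism tangles}
Consider a bunch of parallel strands in a ball, possibly empty. To insert a \emph{halo} is to
encircle the bunch by a $0$-framed unknot. To insert a \emph{$\pm$-ring} is to give the bunch
a full $\pm$ twist and encircle it by a $\pm1$-framed unknot; this is the Fenn--Rourke move.
The new circle is added to the surgery link. We use the word \emph{ring} in all three cases.
The right-hand sides of \eqref{ring0} and \eqref{ring1} depict a halo and a $\pm$-ring of
color $Y$, opened at a cup, around a bunch of total color $X$.

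Inserting a $\pm$-ring turns the linking matrix $B$ into a matrix congruent to
$B\oplus(\pm1)$. So it raises $b_\pm$ by one and preserves $b_\mp$.

The \emph{hallowed tangle} $\halo T$ is $T$ with a halo around the ends of each group. For $T$
of type $(\ung,\unh)$ and $T'$ of type $(\unh,\unk)$, the tangle $T'\sq T$ is obtained by
stacking $T'$ on $T$ and inserting a halo around each group at the middle level. Its surgery
link includes the $|\unh|$ circles formed by the glued arcs. These halos have linking number
zero with every circle. The operation $\square$ is associative, and if $\otimes$ denotes
juxtaposition, then
\begin{equation}\label{interchange}
(T'\otimes R')\sq(T\otimes R)=(T'\sq T)\otimes(R'\sq R).
\end{equation}

\subsection{Surgery presentation of 3-cobordisms}
We use the theorem of Lickorish and Wallace \cite{Lic} and that of Kirby, Fenn and Rourke
\cite{Kir,FR}, in their form for ribbon graphs \cite[Section 7]{RT},
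\cite[Section II.3.1]{Tur}.

\begin{theorem}\label{kirby}
Every closed connected oriented 3-manifold containing a ribbon graph is homeomorphic to a pair
$(\Sp^3_L,G)$, where $L\subset\Sp^3$ is a framed link, $G\subset\Sp^3\setminus L$ is a ribbon
graph, and $\Sp^3_L$ is the result of surgery on $L$. If two such pairs are related by an
orientation preserving homeomorphism, then their diagrams $G\cup L$ are related, compatibly
with the identification of the graphs, by isotopies and by insertions and deletions of
$\pm$-rings around strands of $G\cup L$. Here $L$ is unoriented.
\end{theorem}

If $\Gr(T)=G\cup L$, let $M_T$ be the complement in $\Sp^3_L$ of an open regular neighborhood
of $G$. This neighborhood is a union of standard handlebodies, the exit model being the mirror
image of the entrance model in a horizontal plane. This parametrizes the boundary of $M_T$.
Filling in the handlebodies and applying Theorem~\ref{kirby}, one sees that every connected
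cobordism is some $M_T$.

For any cobordism $M$, let $M^\#$ be the connected sum of its components, with
$\emptyset^\#=\Sp^3$. A \emph{tubing} removes two interior balls and identifies the resulting
spheres, respecting the orientation of the manifold. Let $\sim$ be the equivalence relation
generated by tubings and by adding components $\Sp^3$. It is compatible with composition and
disjoint union, and $M\sim M^\#$. We say that $T$ \emph{presents} $M$ if $M_T\sim M$. Thus
every cobordism has a presentation.

\begin{lemma}\label{moves}
Two tangles presenting the same cobordism are related by the following moves and their
inverses:
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} passing to a tangle with the same graph, up to isotopy and up to the
orientation of the surgery link;
\item\label{M2} inserting a $\pm$-ring;
\item\label{M3} inserting a halo around the empty bunch.
\end{enumerate}
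\end{lemma}

\begin{proof}
A tubing either preserves $M^\#$ or adds a summand $\Sp^1\times\Sp^2$ to it, and \ref{M3} adds
such a summand to $M_T$. So we may assume that the two tangles have the same $M_T$. Fill in
the handlebodies and apply Theorem~\ref{kirby}. Each insertion of a ring is a move \ref{M2},
provided the tethers are chosen away from the ball where it takes place. The other steps are
moves \ref{M1}.
\end{proof}

\begin{lemma}\label{gluing}
If $T$ and $T'$ present $M$ and $M'$, then $T\otimes T'$ presents $M\sqcup M'$, and
$T'\sq T$ presents $M'M$ whenever this composite is defined.
\end{lemma}

\begin{proof}
We may assume $M=M_T$ and $M'=M_{T'}$. The first claim holds because
$M_{T\otimes T'}=M\#M'$. For the second (compare \cite[Chapter IV]{Tur}), draw $\Gr(T')$ above
$\Gr(T)$. This is a diagram of $M\#M'$. Gluing in it the exit surface of $M$ to the entrance
surface of $M'$ gives a tubing of $M'M$. We perform this gluing in two steps.

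First glue the spheres surrounding facing coupons, outside the arcs. Two balls with identified
boundaries are the usual alternative picture of surgery on a $0$-framed unknot. So this step
joins the facing arcs into circles and puts a halo around each group.

The torus around each new circle $K$ now consists of two annuli, which remain to be
identified. Do so by inserting a collar, the product of an annulus and an interval. This is a
solid torus whose meridian is the framing curve of $K$, so this step is surgery on $K$. The
result is $M_{T'\sq T}$.
\end{proof}

\section{Internal TQFT}

\subsection{Organization and main result}
Given $\alpha\colon\un\to C$, put
\[
\rho=m(\id_C\otimes\alpha)\colon C\to C,\qquad
\Pi_X=\omega_X(\id_X\otimes\alpha)\colon X\to X,\qquad d_\pm=\theta_\pm\alpha .
\]
The family $\Pi$ is a natural endomorphism of the identity functor.

\begin{definition}[{\cite[Definition 4.1]{Lal}}]
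The morphism $\alpha$ is an \emph{admissible element} if:
\begin{enumerate}[label=\textup{(Ad\arabic*)},leftmargin=4em]
\item\label{ad1} $\varepsilon\alpha=\id_\un$;
\item\label{ad2} $S\alpha=\alpha$;
\item\label{ad3} the Gauss sums $d_+$ and $d_-$ are invertible;
\item\label{ad4} $\Pi_{C^{\otimes n}}$ is idempotent for all $n$;
\item\label{ad5} $\big(\id_{C^{\otimes n-1}}\otimes(\id_C\otimes\rho)\Delta\big)
\Pi_{C^{\otimes n}}=\Pi_{C^{\otimes n}}\otimes\alpha$ for all $n\geq1$.
\end{enumerate}
\end{definition}

Fix an admissible element. When $\Pi_X$ is idempotent, we write $\Pi_X=q_Xp_X$ for its
splitting. Put $\Pi_{\ung}=\bigotimes_i\Pi_{C^{\otimes g_i}}$, and define $p_{\ung}$ and
$q_{\ung}$ likewise.

Let $O$ be an opentangle of a tangle $T$ of type $(\ung,\unh)$, with $N$ marks. Color each
component of $T$ by an object, so that the two halves of an exit arc have the same color. The
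morphisms $\iota F(O)$ are dinatural in each color, since a coupon slides along a strand and
$\iota$ is dinatural. Hence
\[
\iota\,F(O)=|O|\,\iota\qquad\text{for a unique }\;
|O|\colon C^{\otimes|\ung|+N}\to C^{\otimes|\unh|}.
\]
We put
\[
[O]=|O|(\id\otimes\alpha^{\otimes N}),\qquad \br O=p_{\unh}[O]q_{\ung},\qquad
\nu(T)=d_+^{-b_+(T)}d_-^{-b_-(T)}.
\]

\begin{theorem}[Lallouche]\label{main}
Let $\C$ be a ribbon category with a coend and split idempotents, and let $\alpha$ be an
admissible element. For $\Sigma$ of multigenus $\ung$, and for $O$ any opentangle of
$\halo T$, the formulas
\[
\W(\Sigma)=\bigotimes_i\im\Pi_{C^{\otimes g_i}},\qquad \W(M_T)=\nu(T)\br O,\qquad
\gamma_{M_{T'},M_T}=\frac{\nu(T'\sq T)}{\nu(T')\,\nu(T)},
\]
extended to all cobordisms through $M\mapsto M^\#$, define a braided monoidal functor with
anomaly $\Cobp\to\C$. The morphisms $e_\Sigma$ are idempotent, and restricting $\W$ to their
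images gives a TQFT with anomaly $(\V,\gamma)$ with values in $\T$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The morphism $\br O$ is $|\halo T|_{\C,\alpha}$ of \cite{Lal}, regarded as a morphism
between the images of the projectors. The anomaly is written there with a tangle $T'\star T$,
which has one halo fewer than $T'\sq T$ and thus the same $b_\pm$.
\item The proof does not use \ref{ad4}, and it uses \ref{ad5} only for $n=1,2$. It shows that
$\W$ already takes values in $\T$.
\end{enumerate}
\end{remarks}

\subsection{Construction of the internal TQFT}
All the algebra we need is in the first lemma.

\begin{lemma}\label{algebra}
For every object $X$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Pi_X$ is an idempotent with transparent image;
\item $(\theta_\pm m)_X(\id_X\otimes\alpha)=d_\pm\,\id_X$;
\item if $X$ is transparent, then $\Pi_X=\theta_X=\id_X$.
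\end{enumerate}
Moreover $\Pi_C\alpha=\alpha$.
\end{lemma}

\begin{proof}
If $X$ is transparent, then $\omega_X=\id\otimes\varepsilon$, so $\Pi_X=\id$ by \ref{ad1}. In
particular $\Pi_\un=\id$. By naturality, $\Pi_C\alpha=\alpha$, and $f\Pi_Y=f$ for every
$f\colon Y\to\un$. Applying $\varepsilon$ to the $n$th output of \ref{ad5} gives
\begin{equation}\label{weak}
(\id\otimes\rho)\Pi_{C^{\otimes n}}=(\id\otimes\alpha\varepsilon)\Pi_{C^{\otimes n}}.
\end{equation}
Compose this with $\theta_\pm$ for $n=1$, and with $\omega$ for $n=2$. The target is then
$\un$, so the factors $\Pi$ drop out:
\begin{equation}\label{key}
\theta_\pm\rho=d_\pm\varepsilon,\qquad
\omega(\id_C\otimes\rho)=\omega(\id_C\otimes\alpha\varepsilon).
\end{equation}

(i) Naturality of $\omega_X$, then \eqref{action}, then \eqref{key} give
\[
\omega_X(\Pi_X\otimes\id_C)=\Pi_X\omega_X=\omega_X(\id_X\otimes\rho)=\Pi_X\otimes\varepsilon.
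\]
Inserting $\alpha$ yields $\Pi_X^2=\Pi_X$. For $A=\im\Pi_X$, the same identity yields
$\omega_A=p_X\omega_X(q_X\otimes\id_C)=\id_A\otimes\varepsilon$, so $A$ is transparent.

(ii) The left-hand side is
$(\id\otimes\theta_\pm\rho)\delta_X=d_\pm(\id\otimes\varepsilon)\delta_X=d_\pm\id_X$.

(iii) If $X$ is transparent, then $\theta_{Y\otimes X}=\theta_Y\otimes\theta_X$, so
\eqref{ring1} gives $(\theta_+m)_X=\theta_X\otimes\theta_+$. Now (ii) reads
$d_+\theta_X=d_+\id_X$, and $d_+$ is invertible.
\end{proof}

\begin{lemma}\label{invisible}
If $O$ is an opentangle of $T$, then $\br O$ depends only on the isotopy class of $\Gr(T)$,
and not on the orientation of the surgery link. We denote it by $\br T$.
\end{lemma}

\begin{proof}
Color the components of $T$, and extend this to a coloring of the tethered graph which
describes $O$, as follows. The top of an entrance coupon or of a mark carries an object $Y$,
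a product of factors $X^*\otimes X$. Color this coupon by $q_Y$ and its tether by $\im\Pi_Y$.
Color the $j$th exit coupon by $p_{C^{\otimes h_j}}\iota$ and its tether by
$\im\Pi_{C^{\otimes h_j}}$. Dragging the coupons along their tethers, we see that the value
of $F$ on this graph is
\[
\Phi=p_{\unh}\,\iota\,F(O)\,\big(\textstyle\bigotimes q_Y\big)
=p_{\unh}\,|O|\,\iota\,\big(\bigotimes q_Y\big).
\]
By Lemma~\ref{algebra}, every tether has a transparent color with trivial twist. So $\Phi$ is
unchanged by the first three operations of Lemma~\ref{tethers}. By naturality of $\Pi$,
\[
\Phi\,\big(\textstyle\bigotimes p_Y\big)
=p_{\unh}\,|O|\,(\Pi_{\ung}\otimes\Pi_C^{\otimes N})\,\iota .
\]
As this holds for all colors, $p_{\unh}|O|(\Pi_{\ung}\otimes\Pi_C^{\otimes N})$ is unchanged
too. Its composite with $q_{\ung}\otimes\alpha^{\otimes N}$ is $\br O$, because
$\Pi_C\alpha=\alpha$. The fourth operation composes $|O|$ with $\tau_{C,C}^{\pm1}$ in two
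factors, and this fixes $\alpha\otimes\alpha$.

Finally, attach the tangle $(\theta_X\otimes\id)\tau_{X^*,X}$ below the two ends of an opened
surgery circle, now colored by $X^*$. This gives an opentangle for the same framed link, with
that circle reversed and colored by $X$. By the definition of $S$, the effect is to compose
$|O|$ with $S$ in one factor, and $S\alpha=\alpha$.
\end{proof}

\begin{lemma}\label{rules}
Inserting a $\pm$-ring multiplies $\br T$ by $d_\pm$, and \ref{M3} preserves $\br T$.
Moreover
\[
\br{\halo T}=\br T,\qquad \br{T'\sq T}=\br{T'}\br T,\qquad
\br{T\otimes T'}=\br T\otimes\br{T'}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{invisible} we are free to choose the opentangles. Given a ring, keep the other
marks and tethers outside its ball, and open the ring as in \eqref{ring0} or \eqref{ring1}.
The ball then contributes $f_X(\id_X\otimes\iota_Y)$, with $f=\omega$ or $f=\theta_\pm m$.
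Slide the coupon $\iota_Y$ down the tether of the ring. At the bottom, the definition of
$[O]$ replaces it by $\alpha$, which we slide back up. Therefore \emph{a ring may be replaced
by the coupon $f_X(\id_X\otimes\alpha)$ on its bunch}. This coupon is $\Pi_X$ for a halo, and
$d_\pm\id_X$ for a $\pm$-ring by Lemma~\ref{algebra}(ii). Since $\Pi_\un=\id$, the first two
claims follow.

Let $O$ and $O'$ be opentangles of $T$ and $T'$. As $\Pi$ commutes with $\iota$, the halos of
$\halo T$ turn $[O]$ into $\Pi_{\unh}[O]\Pi_{\ung}$. Hence $\br{\halo T}=\br T$.

For $T'\sq T$, put the entrance ends of $O'$ on top of $O$, and prolong the other bottom ends
of $O'$ downwards on the right. The marks on the exit arcs of $T$ serve as marks for the
glued circles. The halos become a product $P$ of coupons $\Pi$ with
$\iota P=\Pi_{\unh}\iota$, and
\[
\iota\,F(O')\big(P\,F(O)\otimes\id\big)=|O'|\big(\iota\,P\,F(O)\otimes\iota\big)
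=|O'|\big(\Pi_{\unh}|O|\otimes\id\big)\iota .
\]
Inserting $\alpha$ at all marks gives $[O']\Pi_{\unh}[O]$. As
$\Pi_{\unh}=q_{\unh}p_{\unh}$, we get $\br{T'\sq T}=\br{T'}\br T$.

For $T\otimes T'$, juxtapose $O$ and $O'$ and lead the feet of the marks of $O$ to the right
of the entrance ends of $O'$. The resulting braidings disappear when $\alpha$ is inserted,
which leaves $[O]\otimes[O']$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
For any presentations $T$ of $M$ and $T'$ of $M'$, put
\[
\W(M)=\nu(T)\br T,\qquad \gamma_{M',M}=\nu(T'\sq T)\,\nu(T')^{-1}\nu(T)^{-1}.
\]
Since $\br{\halo T}=\br T$ and $M\sim M^\#$, these formulas include those of the statement.

\smallskip\noindent\textbullet\; \emph{$\W$ is well defined.}
Use Lemma~\ref{moves}. By Lemmas~\ref{invisible} and \ref{rules}, the moves \ref{M1} and
\ref{M3} preserve $\br T$, and they clearly preserve $\nu(T)$. The move \ref{M2} multiplies
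$\br T$ by $d_\pm$ and $\nu(T)$ by $d_\pm^{-1}$.

\smallskip\noindent\textbullet\; \emph{$\gamma$ is well defined.}
A move \ref{M2} or \ref{M3}, or a reversal of orientation, on $T$ or on $T'$ induces the same
move on $T'\sq T$. So it preserves the quotient. By Lemma~\ref{tethers}, it remains to
consider a crossing change or a full twist of an entrance or exit tether. Each component runs
along such a tether equally often in both directions, so no linking number or framing changes.

\smallskip\noindent\textbullet\; \emph{$(\W,\gamma)$ is a monoidal functor with anomaly.}
The identities for $\W$ in \eqref{ax1} and \eqref{ax2} follow from Lemmas~\ref{gluing}
and \ref{rules}, as $\nu(T\otimes T')=\nu(T)\nu(T')$. Both sides of the cocycle identity are
equal to $\nu(T''\sq T'\sq T)/\big(\nu(T'')\nu(T')\nu(T)\big)$. The identity for $\gamma$ in
\eqref{ax2} follows from \eqref{interchange}.

\smallskip\noindent\textbullet\; \emph{It is braided.}
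The cobordism $\tau_{\Sigma,\Sigma'}$ is $\id_{\Sigma'}\sqcup\id_\Sigma$ with its entrance
components renumbered. So if $T$ presents the latter, the former is presented by $T$ with the
entrance ends of $\Sigma$ and of $\Sigma'$ crossed at the bottom. This preserves $\nu$ and, by
naturality of the braiding, turns $\br T$ into $\br T\,\tau_{\W(\Sigma),\W(\Sigma')}$. This
is \eqref{ax3}.

\smallskip\noindent\textbullet\; \emph{The TQFT.}
Let $M\colon\Sigma\to\Sigma'$. The cocycle identity gives
$\gamma_{M,\id_\Sigma}=\gamma_{\id_\Sigma,\id_\Sigma}$ and
$\gamma_{\id_{\Sigma'},M}=\gamma_{\id_{\Sigma'},\id_{\Sigma'}}$, whence
\begin{equation}\label{absorb}
\W(M)e_\Sigma=\W(M)=e_{\Sigma'}\W(M).
\end{equation}
In particular $e_\Sigma$ is idempotent. By \eqref{ax2},
$e_{\Sigma\sqcup\Sigma'}=e_\Sigma\otimes e_{\Sigma'}$, so we can split
$e_\Sigma=j_\Sigma r_\Sigma$ for connected surfaces and take tensor products for the others.
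Put $\V(\Sigma)=\im e_\Sigma$ and $\V(M)=r_{\Sigma'}\W(M)j_\Sigma$. Then \eqref{ax1} passes
to $\V$ by \eqref{absorb}, \eqref{ax2} by the choice of splittings, and \eqref{ax3} by
naturality of the braiding. Also
$\gamma_{\id_\Sigma,\id_\Sigma}\V(\id_\Sigma)=r_\Sigma e_\Sigma j_\Sigma=\id$. Finally
$\W(\Sigma)$ is transparent by Lemma~\ref{algebra}(i), and so is its retract $\V(\Sigma)$.
\end{proof}

\begin{example}\label{hopf}
The sphere $\Sp^3$ is presented by the empty tangle and by the $0$-framed Hopf link, which has
$b_+=b_-=1$. Hence $\omega(\alpha\otimes\alpha)=d_+d_-$.
\end{example}

\section{Application to admissible elements}

In \cite{Lal}, the Kirby color of a premodular category is shown to be admissible by using
that it is an integral. In fact, every admissible element is an integral.

\begin{proposition}
A morphism $\alpha\colon\un\to C$ is admissible if and only if
$m(\id_C\otimes\alpha)=\alpha\varepsilon$, $\varepsilon\alpha=\id_\un$, and $d_+$, $d_-$ are
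invertible.
\end{proposition}

\begin{proof}
Let $\alpha$ be admissible. Put $\lambda=\omega(\id_C\otimes\alpha)$ and
$E=(\lambda\otimes\id_C)\Delta$. For $A=\im\Pi_X$, dinaturality gives
$E\iota_X=\iota_X(\id\otimes\Pi_X)=\iota_A(q_X^*\otimes p_X)$. As $A^*\otimes A$ is
transparent, it follows that $\Pi_CE=E$. So \eqref{weak} with $n=1$ gives
$\rho E=\alpha\varepsilon E=\alpha\lambda$. As in \eqref{key}, it also gives
$\lambda\rho=(\lambda\alpha)\varepsilon$.

Next, \ref{ad5} with $n=1$, applied to $\alpha$, reads
$(\id\otimes\rho)\Delta\alpha=\alpha\otimes\alpha$. Since $\Delta$ is multiplicative and $m$
is associative, this implies $(\id\otimes\rho)\Delta\rho=(\rho\otimes\rho)\Delta$. Compose
with $\lambda\otimes\id_C$. The left-hand side becomes
$\rho E\rho=(\lambda\alpha)\,\alpha\varepsilon$, and the right-hand side becomes
$(\lambda\alpha)\,\rho$. By Example~\ref{hopf}, $\lambda\alpha$ is invertible, so
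$\rho=\alpha\varepsilon$.

Conversely, $\rho=\alpha\varepsilon$ implies \ref{ad5}. Then \ref{ad4} follows from
Lemma~\ref{algebra}, whose proof uses only \ref{ad1}, \ref{ad3} and \ref{ad5}. The antipode is
invertible and antimultiplicative, so $m(S\alpha\otimes\id_C)=S\alpha\,\varepsilon$. Thus
$S\alpha=m(S\alpha\otimes\alpha)=\alpha$, which is \ref{ad2}.
\end{proof}

\end{document}
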